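\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Spr{Spr}
\DeclareMathOperator\ad{ad}
\newcommand\C{\mathbb C}
\newcommand\uC{\underline{\mathbb C}}
\newcommand\DD{\mathbb D}
\newcommand\RG{\mathrm R\Gamma}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
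\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\tL{\widetilde L}
\newcommand\hG{\widehat G}
\newcommand\LG{{}^LG}
\newcommand\dq{/\!\!/}

\title[The disconnected Springer correspondence and rigid enhancements]
{A short proof of the disconnected generalized Springer correspondence
and the parameterization of rigid enhanced $L$-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dillery and Schwein showed that the Bernstein blocks of $L$-parameters with
rigid enhancement are twisted extended quotients. Their theorem rests on the
generalized Springer correspondence for disconnected reductive groups.
We prove both results from a single computation of Hom complexes, without
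assuming the correspondence for connected groups and without Fourier
transforms, smallness, or quasi-logarithms. The resulting bijections are
canonical, and the cocycles are those of Clifford theory for a pair of
component groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The generalized Springer correspondence}
A complex $n\times n$ matrix with distinct eigenvalues preserves $n!$ complete
flags, one for each ordering of the eigenvalues, and $S_n$ permutes these flags.
A nilpotent matrix usually preserves infinitely many flags, yet Springer found
that $S_n$ still acts on their cohomology. Every form of Springer theory must
carry the symmetry from the first kind of matrix to the second. We will see that
one property is enough to do so: in both cases the space of ordered eigenvalues
is connected. In the first case it is a complement of hyperplanes, and in the
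second it is a point.

Let $G$ be a complex reductive group, possibly disconnected, with nilpotent cone
$\cN_G$, and write $A_G(u)=\pi_0(Z_G(u))$. The simple perverse sheaves on the
stack $\cN_G/G$ are the $\IC(Gu,\rho)$ with $\rho\in\Irr A_G(u)$. A
\textsf{cuspidal datum} $(L,v,\varrho)$ consists of a quasi-Levi subgroup $L$ and
a cuspidal sheaf $\IC(Lv,\varrho)$ on $\cN_L/L$; see \S\ref{s:ind}. Let $W$ be the
stabilizer of this sheaf in $N_G(L)/L$, and let
$W^\circ=N_{G^\circ}(L^\circ)/L^\circ$.

\begin{theorem}[Corollary~\ref{c:disjoint}, Proposition~\ref{p:exist},
and Corollary~\ref{c:param}]\label{t:A}
\leavevmode
\begin{enumerate}
\item Every simple perverse sheaf on $\cN_G/G$ is a summand of the parabolic
induction of a cuspidal datum. This datum, the \textsf{cuspidal support}, is
unique up to conjugacy.
\item The simple perverse sheaves with cuspidal support $(L,v,\varrho)$ are in
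canonical bijection with the simple modules of a twisted group algebra
$\C[W,\kappa]$. The group $W^\circ$ is normal in $W$, and $\kappa$ is inflated
from $W/W^\circ$.
\end{enumerate}
\end{theorem}

For connected $G$ this is Lusztig's theorem \cite{Lus84}.
Aubert--Moussaoui--Solleveld \cite{AMS} deduced the general case from his.
Dillery--Schwein \cite{DS} proved the first part by a Geometrical Lemma for
stacks. For the second they combined the Fourier transform, the behavior of
cuspidal sheaves under that transform, intersection cohomology extension from a
regular locus, and a comparison by quasi-logarithms that imports
\cite[5.4]{AMS}. Psaromiligkos--Riche \cite{PR}, who allow modular coefficients,
treat the regular locus by Clifford theory. Like \cite{AHJR1,AHJR3}, they use a
Mackey formula and the Fourier transform.

Our argument is as follows. Let $\fz$ be the center of $\fl$. We spread a cuspidal
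sheaf along $\fz$ using an arbitrary complex $B$ on $\fz$, and then induce.
Lemma~\ref{l:key} says that maps into the result are controlled by the cohomology
of $B$. Taking $B$ to be a skyscraper gives disjointness and perversity. Taking
$B$ to be the cone of restriction to a connected subset of $\fz$ shows that
restriction to the nilpotent cone and restriction to the regular locus are both
fully faithful. On the regular locus, parabolic induction is just induction from
$L$ to its normalizer, and this gives the correspondence.

Several ingredients are old. The stratification in Lemma~\ref{l:key} underlies
all Mackey formulas \cite{MS,AHJR3,DS,BH}, and we use it in the form found in
\cite[\S1]{Gun}. Its use for orthogonality goes back to Lusztig; see also
\cite{RR}. Passing from the regular locus to the nilpotent cone through the Lie
algebra is the method of \cite{BM,Lus84}. Closest in spirit is the work of
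Gunningham \cite{Gun} on connected groups, which computes the Mackey monad on the
regular locus and then extends it. In \S\ref{s:weyl} we reprove Lusztig's
description of $W^\circ$ as the Weyl group of a centralizer \cite[\S2]{Lus88},
by a variant of his comparison of two orbits in \cite[\S9]{Lus84}. The idea of
normalizing the action of $W^\circ$ by that centralizer is in Bonnaf\'e's paper
\cite{Bon}. Our contribution is the use of a variable complex $B$, which obtains
both comparisons from one lemma, and the short path that this opens to the next
theorem.

\subsection{Cuspidal support for $L$-parameters}
Let $\LG=\hG\rtimes W_F$ be the $L$-group of a connected reductive group over a
nonarchimedean local field $F$, and fix a finite central subgroup $Z$ of that
group. We consider the $Z$-enhanced $L$-parameters $(\phi,u,\rho)$ of \cite{DS};
the definitions are recalled in \S\ref{s:params}. Fix a Levi $L$-subgroup $\cM$
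and an orbit $X$, under unramified twisting, of classes of cuspidal enhanced
parameters for $\cM$. Let $\Gamma$ be the stabilizer of $X$ in
$N_{\hG}(\cM)/\cM^\circ$. The \textsf{Bernstein block} $\Phi^X$ is the set of
classes of enhanced parameters whose cuspidal support is conjugate to a point
of~$X$. The result that Dillery and Schwein call their main theorem
\cite[Theorem~4.8.7]{DS} is the following.

\begin{theorem}\label{t:B}
There are twisted quotient data for the action of $\Gamma$ on $X$ and a canonical
bijection
\[
\Phi^X\simeq(X\dq\Gamma)_\kappa,\qquad(\phi,u,\rho)\longmapsto(x,\sigma),
\qquad\sigma\in\Irr\C[\Gamma_x,\kappa_x],
\]
with the following properties.
\begin{enumerate}
\item The point $x$ represents the unnormalized cuspidal support of
$(\phi,u,\rho)$. Thus the fiber of that map over $x$ is
$\Irr\C[\Gamma_x,\kappa_x]$.
\item The parameter $(\phi,u)$ is bounded if and only if $x$ is.
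\item The group $\Gamma_x$ is the group $W$ of Theorem~\ref{t:A} for the
centralizer $H_\phi$, and $\kappa_x$ is inflated from $W/W^\circ$. For given $x$,
any irreducible constituent of $\sigma|_{W^\circ}$ canonically determines the
class of $(\phi,u)$.
\end{enumerate}
\end{theorem}

The corresponding theorem for Arthur's enhancements is \cite[9.3]{AMS}. Our
cuspidal support map is the one in \cite{DS}. The labels $\sigma$ in
\cite{AMS,DS} depend on auxiliary choices and are not known to agree with each
other. Ours involve no choices, and we do not compare them with either.

\subsection{Notation and quoted results}
Sheaves have coefficients in $\overline{\mathbb Q}_\ell$, which we identify
with~$\C$. Functors are derived, $D(-)$ is the bounded constructible derived
category, and $\DD$ is Verdier duality. For $\cF\in D(V/G)$, let $\cF^\flat$ be
its pullback to $V$ shifted by $\dim G$. Then $\cF$ is perverse, or semisimple
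perverse, exactly when $\cF^\flat$ is. We extend by zero from closed substacks
without comment. Besides the formalism of the six operations and Clifford theory
for finite groups, we quote four results.
\begin{itemize}
\item[(D)] \emph{Decomposition and relative hard Lefschetz}
\cite[6.2.5, 6.2.10]{BBD}, \cite[5.3]{BL}. Let $f$ be an equivariant proper map
with an equivariant relatively ample line bundle, and let $\cF$ be an equivariant
IC complex with finite monodromy. Then $f_*\cF\simeq\bigoplus_i\mathcal H^i[-i]$,
where the $\mathcal H^i$ are semisimple perverse and
$\mathcal H^{-i}\simeq\mathcal H^i$.
\item[(H)] \emph{Hyperbolic localization} \cite[Theorems 1, 2, 8]{Bra}. Let
$\mathbb G_m$ act linearly on $V$. Let $i_\pm\colon V^\pm\to V$ be the inclusions
of the parts of weight $\ge0$ and $\le0$, with projections $p_\pm$ to the fixed
subspace. If $\cF$ is equivariant, then
$p_{+!}i_+^*\cF\simeq p_{-*}i_-^!\cF$. This complex is semisimple if $\cF$ is an
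IC complex with finite monodromy.
\item[(J)] \emph{Jacobson--Morozov--Kostant} \cite[\S\S3.3, 3.4, 3.7]{CM}. A
nilpotent $v\in\fg$ lies in an $\mathfrak{sl}_2$-triple, and the centralizer in
$G$ of the triple is a Levi factor of $Z_G(v)$.
\item[(I)] \emph{Dimension of induced orbits} \cite[7.1.1]{CM}. If
$\fl\oplus\fu$ is a parabolic subalgebra and $v\in\cN_L$, then
$G(Lv+\fu)$ has dimension $\dim Lv+2\dim\fu$.
\end{itemize}
Result (I) is needed only for the assertions about $W^\circ$.

\section{Induction series}
In this section we prove the first part of Theorem~\ref{t:A}. The group $G$ is
complex reductive and may be disconnected.

\subsection{Induction and cuspidality}\label{s:ind}
Let $\fl$ be a Levi subalgebra of $\fg$, with center $\fz$, and let $S=S_L$ be the
torus with Lie algebra $\fz$. The corresponding \textsf{quasi-Levi subgroup} is
$L=Z_G(S)$. It satisfies $L\cap G^\circ=L^\circ$, and its normalizer is
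\[
\tL=N_G(L)=N_G(S)=N_G(\fl).
\]
If $\fp=\fl\oplus\fu$ is a parabolic subalgebra, then $\fu$ is a sum of weight
spaces of $S$, so we may form $P=L\ltimes U$. We call $P$ a \textsf{parabolic for}
$L$. From the maps
\[
\fl/L\xleftarrow{\ \pi\ }\fp/P\xrightarrow{\ \mu\ }\fg/G
\]
we define $\ind_P=\mu_*\pi^*$, $\res_P=\pi_!\mu^*$, and $\res^!_P=\pi_*\mu^!$. The
map $\mu$ is projective and $\pi$ is smooth of relative dimension zero, so
$\res_P$ is left adjoint and $\res_P^!$ is right adjoint to $\ind_P$. All three
preserve the property of being supported on the nilpotent cone. A quasi-Levi
subgroup of $L$ is a quasi-Levi subgroup of $G$, and induction is transitive by
base change.

The complexes $(\res_P\cF)^\flat$ and $(\res_P^!\cF)^\flat$ are obtained from
$\cF^\flat$ by the same formulas applied to the varieties
$\fl\leftarrow\fp\to\fg$, with no shift, because $\dim G-\dim L=2\dim U$. In
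particular, the stalk of the first at $y$ is $\RG_c(y+\fu,\cF^\flat)$. If $P^-$ is
opposite to $P$, then (H) gives
\begin{equation}\label{e:braden}
(\res_P\cF)^\flat\simeq(\res^!_{P^-}\cF)^\flat .
\end{equation}

\begin{definition}
A semisimple perverse sheaf $\cF$ on $\cN_G/G$ is \textsf{cuspidal} if
$\RG_c(y+\fu,\cF^\flat)=0$ for every proper parabolic subalgebra $\fl\oplus\fu$
and every $y\in\fl$. A \textsf{cuspidal datum} for $G$ is a pair $(L,\cE)$ with
$L$ a quasi-Levi subgroup and $\cE$ a simple cuspidal sheaf on $\cN_L/L$. When
$\cE=\IC(Lv,\varrho)$ we also write it as $(L,v,\varrho)$.
\end{definition}

Cuspidality depends only on $\cF^\flat$, so this definition agrees with
\cite[\S2.6]{DS}. It is preserved by $\DD$, by \eqref{e:braden}. One stalk of a
parabolic restriction is easy to compute.

\begin{lemma}\label{l:stalk}
Let $P$ be a parabolic for $L$, let $v\in\cN_L$, and let $\rho\in\Irr A_G(v)$.
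Then, as representations of $Z_L(v)$,
\[
\RG_c\bigl(v+\fu,\IC(Gv,\rho)^\flat\bigr)\simeq\rho[\dim Lv].
\]
Consequently, if $(L,v,\varrho)$ is a cuspidal datum, then $S_L$ is a maximal
torus of $Z_L(v)$.
\end{lemma}

\begin{proof}
A cocharacter of $S$ contracts $v+\fu$ to $v$. So $v$ lies in the orbit closure of
each point of $v+\fu$, and $V=\overline{Gv}\cap(v+\fu)$ is contained in $Gv$. The
tangent space of $V$ at $v$ lies in $[\fg,v]\cap\fu=[\fu,v]$. Hence $V$ coincides
near $v$ with its subvariety $Uv$. Both are stable under the contraction, so
$V=Uv$, an affine space of dimension $\dim[\fu,v]$. On it the sheaf is constant
with fiber $\rho[\dim Gv]$. The action of $\ad v$ on $\fu^-$ is dual to its action
on $\fu$, so
\begin{equation}\label{e:dim}
\dim Gv=\dim Lv+2\dim[\fu,v].
\end{equation}
The formula follows. A torus of $Z_L(v)$ larger than $S$ would place $v$ in a
proper Levi subalgebra of $\fl$. The formula, applied to $L$ in place of $G$,
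would then contradict cuspidality.
\end{proof}

\subsection{The main computation}
Let $(L,\cE)$ be a cuspidal datum. The closed subset $\fz+\cN_L$ of $\fl$ is
isomorphic to $\fz\times\cN_L$, and $L$ acts trivially on $\fz$. So each
$B\in D(\fz)$ gives a complex $B\boxtimes\cE$ on $\fl/L$. Put
\[
K_P(\cE)=\ind_P(\uC_\fz\boxtimes\cE)\in D(\fg/G).
\]
By base change, its restriction to $\cN_G$ is $\ind_P\cE$.

\begin{lemma}\label{l:key}
Let $(L,\cE)$ and $(M,\cF)$ be cuspidal data with parabolics $P$ and $Q$, and let
$B\in D(\fz)$, where $\fz$ is the center of $\fl$. Then
\[
\RHom\bigl(K_Q(\cF),\ind_P(B\boxtimes\cE)\bigr)
\]
is a finite iterated extension of complexes
$\RHom({}^g\cF,\cE)\otimes\RG(\fz,B)$, for elements $g\in G$ with ${}^gM=L$.
\end{lemma}

\begin{proof}
Write $C=B\boxtimes\cE$ and $C'=\uC\boxtimes\cF$. Let
$\mathfrak X=\fp/P\times_{\fg/G}\fq/Q$, with its maps $a$ to $\fl/L$ and $b$ to
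$\fm/M$. By adjunction and base change, our complex is $\RHom(b^*C',a^!C)$.

The stack $\mathfrak X$ is the quotient by $G$ of the variety of triples
$(x,hP,gQ)$ with $x\in{}^h\fp\cap{}^g\fq$. The finitely many $G$-orbits on
$G/P\times G/Q$ stratify it, so $\RHom(b^*C',a^!C)$ is an iterated extension of
the same expression formed on each stratum. Each orbit contains a point $(P,gQ)$
such that $\fl\cap{}^g\fm$ contains a Cartan subalgebra. Replace $(M,Q,\cF)$ by
its conjugate under $g$. The stabilizer of the point is then $P\cap Q$, so the
stratum is $(\fp\cap\fq)/(P\cap Q)$, where
\[
\fp\cap\fq=(\fl\cap\fm)\oplus(\fl\cap\fu_Q)\oplus(\fu_P\cap\fm)
\oplus(\fu_P\cap\fu_Q).
\]
Here $a$ projects to the first and second summands, and $b$ to the first and
third. There are three cases.

Suppose $\fu_P\cap\fm\ne0$. This is the nilradical of the proper parabolic
subalgebra $\fp\cap\fm$ of $\fm$. The map $a$ factors through
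\[
a_1\colon(\fp\cap\fq)/(P\cap Q)\longrightarrow(\fl\cap\fq)/(P\cap Q).
\]
Each fiber of $a_1$ is, via $b$, a trivial affine bundle over a coset
$y+(\fu_P\cap\fm)$ with $y\in\fl\cap\fm$. The projection to the center of $\fm$ is
constant on this coset. So cuspidality of $\cF$ gives $a_{1!}b^*C'=0$, and by
adjunction the stratum contributes zero. The same would hold with any complex on
the center of $\fm$ in place of~$\uC$.

Suppose $\fl\cap\fu_Q\ne0$. The contribution equals $\RHom(a^*\DD C,b^!\DD C')$,
and $\DD C=\DD B\boxtimes\DD\cE$ with $\DD\cE$ cuspidal. So it vanishes by the
first case, with the two sides exchanged.

In the remaining case $\fl=\fm$, and hence $L=M$. With $N=U_P\cap U_Q$, both $a$
and $b$ are the projection $(\fl\oplus\operatorname{Lie}N)/(L\ltimes N)\to\fl/L$.
This map is smooth of relative dimension zero and has acyclic fibers, so
$a^!=a^*$ is fully faithful. The contribution is therefore
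$\RHom(C',C)=\RHom(\cF,\cE)\otimes\RG(\fz,B)$.
\end{proof}

\begin{remark}
The description of the strata works for arbitrary parabolic subgroups, and is the
first isomorphism of \cite[Theorem~2.5.3]{DS}. We do not need the rest of that
theorem, but it is another case of the orbit--stabilizer principle. Given
$G_1\to H\leftarrow G_2$ with the first map onto, $G_1\times G_2$ acts
transitively on $H$ with stabilizer $G_1\times_HG_2$. Hence
$V_1/G_1\times_{V/H}V_2/G_2\simeq(V_1\times_VV_2)/(G_1\times_HG_2)$, which
computes their stack $\mathfrak Y_w$. Their map $f_w$ is induced by the two Levi
projections, so their diagram commutes before one passes to quotients.
\end{remark}

\subsection{Cuspidal support}
The simplest choice of $B$ already gives uniqueness of the cuspidal support.

\begin{corollary}\label{c:disjoint}
In the setting of Lemma~\ref{l:key}, the complex $\ind_P\cE$ is a semisimple
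perverse sheaf. It has no summand in common with $\ind_Q\cF$ unless $(L,\cE)$ and
$(M,\cF)$ are conjugate.
\end{corollary}

\begin{proof}
Take $B$ to be the skyscraper at $0$. The complex in the lemma becomes
$\RHom(\ind_Q\cF,\ind_P\cE)$. Since $\cE$ and $\cF$ are simple perverse sheaves,
it has no cohomology in negative degrees, and none in degree zero unless the data
are conjugate. Write $\ind_P\cE=\bigoplus\mathcal H^i[-i]$ as in (D). If
$\mathcal H^i\simeq\mathcal H^{-i}$ were nonzero for some $i>0$, then $\ind_P\cE$
would have a nonzero endomorphism of degree $-2i$. So $\ind_P\cE=\mathcal H^0$.
\end{proof}

\begin{proposition}\label{p:exist}
Let $\cF$ be a simple perverse sheaf on $\cN_G/G$. Then every $\res_P\cF$ is a
semisimple perverse sheaf, and $\cF$ is a summand of the induction of a cuspidal
datum.
\end{proposition}

\begin{proof}
We induct on $\dim G$. If $U=1$, then $\res_P$ is restriction to a subgroup of
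finite index, and the first claim is clear. If moreover $\cF$ is cuspidal, then
any simple summand $\cE$ of $\res_P\cF$ is cuspidal and
$\Hom(\cF,\ind_P\cE)\neq0$. This proves the second claim for cuspidal $\cF$.

Now let $U\ne1$, and let $\mathcal A$ be a simple perverse sheaf on $\cN_L/L$. By
the inductive hypothesis and transitivity, $\ind_P\mathcal A$ and
$\ind_{P^-}\mathcal A$ are summands of inductions of cuspidal data. So they are
semisimple perverse. By adjunction, for $n<0$,
\[
\Hom(\res_P\cF,\mathcal A[n])=0=\Hom(\mathcal A,\res^!_{P^-}\cF[n]).
\]
Thus $\res_P\cF$ lies in perverse degrees $\le0$ and $\res^!_{P^-}\cF$ lies in
perverse degrees $\ge0$. By \eqref{e:braden}, $\res_P\cF$ is perverse, and by (H)
it is semisimple. If $\cF$ is not cuspidal, choose such a $P$ with
$\res_P\cF\ne0$, and take $\mathcal A$ to be a simple summand of $\res_P\cF$. Then
$\cF$ is a summand of $\ind_P\mathcal A$, and the second claim follows.
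\end{proof}

\section{Parameterizing the series}
In this section we prove the second part of Theorem~\ref{t:A}. We first show that
parabolic induction of a cuspidal sheaf decomposes in the same way as its
induction from $L$ to $\tL$. What remains is a question about finite groups.

\subsection{Two restrictions}
Fix a quasi-Levi subgroup $L$. Write $x_s$ for the semisimple part of $x\in\fg$,
and let
\[
\Omega=\{x\in\fg:\dim\fg^{x_s}\le\dim\fl\},\qquad
\fz_{\rm reg}=\fz\cap\Omega=\{z\in\fz:\fg^z=\fl\}.
\]
The set $\Omega$ is open, because $\fg^{x_s}$ is the generalized kernel of
$\ad x$. The set $\fz_{\rm reg}$ is the complement of finitely many hyperplanes.
Let $\cK_L\subseteq D(\fg/G)$ be the full subcategory of summands of finite direct
sums of the $K_P(\cE)$, where $\cE$ is any simple cuspidal sheaf on $\cN_L/L$ and
$P$ is any parabolic for $L$.

\begin{proposition}\label{p:ff}
Let $K\in\cK_L$, and let $K'\in\cK_M$ for any quasi-Levi subgroup $M$. For
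$\Sigma=\cN_G$ and for $\Sigma=\Omega$, restriction is a bijection
\[
\Hom(K',K)\longrightarrow\Hom(K'|_\Sigma,K|_\Sigma).
\]
\end{proposition}

\begin{proof}
We may assume $K=K_P(\cE)$ and $K'=K_Q(\cF)$. Let $j$ denote the inclusion of
$\Sigma$, and also that of $\fz\cap\Sigma$. Whether $x$ lies in $\Sigma$ depends
only on the conjugacy class of $x_s$, and for $x\in\fp$ the semisimple parts of
$x$ and $\pi(x)$ are conjugate. Hence
\[
\fp\cap\Sigma=\pi^{-1}(\fl\cap\Sigma),\qquad
(\fz+\cN_L)\cap\Sigma=(\fz\cap\Sigma)+\cN_L .
\]
By base change, the unit $K\to j_*j^*K$ is obtained by applying
$\ind_P(-\boxtimes\cE)$ to $\uC_\fz\to j_*\uC_{\fz\cap\Sigma}$. Let $B$ be the cone
of the latter map. The set $\fz\cap\Sigma$ is $\{0\}$ or $\fz_{\rm reg}$, so it is
nonempty and connected. Therefore $\RG(\fz,B)$ lies in degrees $\ge1$. By
Lemma~\ref{l:key}, $\Hom(K',\ind_P(B\boxtimes\cE)[n])=0$ for $n\le0$. The cases
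$n=-1$ and $n=0$ prove the claim.
\end{proof}

Next we compute the restriction to $\Omega$. Let $Y=\fz_{\rm reg}+\cN_L$, and
consider the natural maps
\[
Y/L\xrightarrow{\ q\ }Y/\tL\xrightarrow{\ f\ }\Omega/G,\qquad
r\colon Y/\tL\longrightarrow\cN_L/\tL .
\]
Put $\Theta=f_*r^*$. Let $\Ind$ denote pushforward along the finite covering
$\cN_L/L\to\cN_L/\tL$, so that $\Ind\IC(Lv,\varrho)$ corresponds to the
representation of $A_{\tL}(v)$ induced from $\varrho$.

\begin{lemma}\label{l:reg}
The functor $\Theta$ is fully faithful on perverse sheaves, and
$K_P(\cE)|_\Omega\simeq\Theta(\Ind\cE)$ for every parabolic $P$ for $L$.
\end{lemma}

\begin{proof}
For $y\in Y$, the operator $\ad y$ is invertible on $\fu$, so conjugation is an
isomorphism $U\times Y\to Y+\fu$. Hence $\pi$ restricts to an isomorphism
$(Y+\fu)/P\simeq Y/L$, under which $\mu$ becomes $fq$. This gives the formula.

It also shows that $fq$ is proper, since $Y+\fu$ is closed in $\fp\cap\Omega$. As
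$q$ is finite and surjective, $f$ is proper. If $g\in G$ takes $y\in Y$ to
$y'\in Y$, then it takes $\fg^{y_s}=\fl$ to $\fg^{y'_s}=\fl$, so $g\in\tL$. Thus
$G\times^{\tL}Y\to\Omega$ is proper and injective, and $f_*$ is fully faithful.
Finally, $r$ is smooth with connected fibers, so $r^*$ is fully faithful on
perverse sheaves \cite[4.2.5]{BBD}.
\end{proof}

\subsection{The correspondence}
Let $\mathcal C_L$ be the semisimple category of cuspidal sheaves on $\cN_L/\tL$.
By Frobenius reciprocity, its objects are exactly the summands of sums of the
$\Ind\cE$ with $\cE$ cuspidal. Idempotents split in $D(\fg/G)$. So by
Proposition~\ref{p:ff} and Lemma~\ref{l:reg}, for each $\tau\in\mathcal C_L$ there
is an object $K(\tau)\in\cK_L$ with
\[
K(\tau)|_\Omega\simeq\Theta(\tau),
\]
and $\tau\mapsto K(\tau)$ is an equivalence $\mathcal C_L\simeq\cK_L$. Define
\[
\Spr(L,\tau)=K(\tau)|_{\cN_G}.
\]
No choice enters this definition, so it is compatible with isomorphisms of
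reductive groups.

\begin{theorem}\label{t:spr}
\leavevmode
\begin{enumerate}
\item The functor $\Spr(L,-)$ is fully faithful on $\mathcal C_L$, and it takes
$\Ind\cE$ to $\ind_P\cE$ for every $P$.
\item The assignment $(L,\tau)\mapsto\Spr(L,\tau)$ is a bijection from conjugacy
classes of pairs with $\tau\in\mathcal C_L$ simple to isomorphism classes of
simple perverse sheaves on $\cN_G/G$. The cuspidal support of $\Spr(L,\tau)$ is
$(L,\cE)$, for any simple summand $\cE$ of $\tau|_L$.
\item Let $\Spr^\circ$ denote the same construction for $G^\circ$. Then
\[
\Spr(L,\tau)|_{G^\circ}\simeq\bigoplus_{g\in G^\circ\backslash G/\tL}
{}^g\Spr^\circ\bigl(L^\circ,\tau|_{\tL\cap G^\circ}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{p:ff} for $\Sigma=\cN_G$, together with
$K(\Ind\cE)\simeq K_P(\cE)$. It follows that $\Spr(L,-)$ matches the simple
summands of $\Ind\cE$ bijectively with those of the semisimple perverse sheaf
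$\ind_P\cE$. Now (2) follows from Corollary~\ref{c:disjoint} and
Proposition~\ref{p:exist}.

For (3), splitting $G/P$ into $G^\circ$-orbits shows that $K_P(\cE)|_{G^\circ}$ is
a sum of $G$-conjugates of $K_{P^\circ}(\cE|_{L^\circ})$. So the two complexes
\[
K(\tau)|_{G^\circ}\qquad\text{and}\qquad
\bigoplus_{g\in G^\circ\backslash G/\tL}{}^gK(\tau|_{\tL\cap G^\circ})
\]
are summands of sums of objects of the categories $\cK_{{}^gL^\circ}$ for
$G^\circ$. Splitting $G/\tL$ into $G^\circ$-orbits shows that they are isomorphic
on $\Omega$. All the ${}^gL^\circ$ give the same set $\Omega$, so the two
complexes are isomorphic by Proposition~\ref{p:ff}. Restrict to $\cN_G$.
\end{proof}

\subsection{The connected Weyl group}\label{s:weyl}
Fix a cuspidal datum $(L,v,\varrho)$ and let $\cE=\IC(Lv,\varrho)$. Extend $v$ to
an $\mathfrak{sl}_2$-triple in $\fl$, and let $R$ be the centralizer of the triple
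in $G$. By Lemma~\ref{l:stalk}, $S$ is a maximal torus of $R$. Applying (J) to
$L$, $\tL$, and $G$ gives
\[
A_L(v)=Z_R(S)/S,\qquad A_{\tL}(v)=N_R(S)/S,\qquad A_G(v)=R/R^\circ .
\]
Since maximal tori of $R^\circ$ are conjugate, the map $A_{\tL}(v)\to A_G(v)$ is
onto. Its kernel is the Weyl group $W_R=N_{R^\circ}(S)/S$. The normal subgroups
$W_R$ and $A_L(v)$ of $A_{\tL}(v)$ meet trivially, so they commute.

\begin{proposition}\label{p:weyl}
The natural injection $W_R\to W^\circ=N_{G^\circ}(L^\circ)/L^\circ$ is bijective.
\end{proposition}

\begin{proof}
Replacing $\cE$ by a simple summand of $\cE|_{L^\circ}$, we may assume that $G$ is
connected. We first show that $R^\circ\ne S$ if $L\ne G$.

Suppose that $R^\circ=S$, so that $A_{\tL}(v)=A_G(v)$. For $\rho\in\Irr A_G(v)$,
let $m_\rho$ be the multiplicity of $\varrho$ in $\rho$. The multiplicity of $\cE$
in a semisimple perverse sheaf is that of $\varrho$ in its stalk at $v$ in degree
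$-\dim Lv$. So by Lemma~\ref{l:stalk} and Proposition~\ref{p:exist}, $\cE$ occurs
$m_\rho$ times in $\res_P\IC(Gv,\rho)$. By adjunction, $\IC(Gv,\rho)$ occurs
$m_\rho$ times in $\ind_P\cE$. But Theorem~\ref{t:spr}(1) gives
\[
\dim\End(\ind_P\cE)=\dim\End(\Ind\cE)=\sum_\rho m_\rho^2 .
\]
So there are no other summands, and $\ind_P\cE$ is supported on $\overline{Gv}$.
On the other hand, (I) shows that the proper map
$G\times^P(\overline{Lv}+\fu)\to\fg$ is generically finite onto its image. Hence
$\ind_P\cE$ has nonzero stalk at a general point of that image, which has
dimension $\dim Lv+2\dim\fu$. By \eqref{e:dim} this exceeds $\dim Gv$, because
$\ad v$ is nilpotent on $\fu\ne0$. This contradiction proves the claim.

Now let $\alpha$ be a nonzero weight of $S$ on $\fg$. Apply the claim to
$Z_G((\ker\alpha)^\circ)$, in which $L$ is a proper Levi subgroup. It shows that
$R^\circ$ has a root proportional to $\alpha$. So the roots of $R^\circ$ and the
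weights of $S$ on $\fg$ cut out the same chambers in $X_*(S)\otimes\mathbb R$, and
$W_R$ is transitive on them. The group $W^\circ$ acts freely on these chambers,
since they correspond to the parabolics $P$ for $L$ and $N_G(L)\cap P=L$. Hence
$W_R=W^\circ$.
\end{proof}

From now on we regard $W^\circ$ as the kernel of $A_{\tL}(v)\to A_G(v)$.

\subsection{The twisted group algebra}\label{s:clifford}
The stabilizer of $\cE$ in $\tL/L$ is $W=A_{\tL}(v)_\varrho/A_L(v)$. Consider the
pairs $(n,I)$ where $n\in A_{\tL}(v)$ and $I$ is an automorphism of the space of
$\varrho$ such that
\[
I\varrho(s)I^{-1}=\varrho(nsn^{-1})\qquad\text{for all }s\in A_L(v).
\]
Let $\widetilde W$ be the group of these pairs modulo the pairs $(s,\varrho(s))$
with $s\in A_L(v)$. By Schur's lemma it is a central extension of $W$ by
$\C^\times$. Let $\C[W,\kappa]$ be the twisted group algebra whose modules are the
representations of $\widetilde W$ on which $c\in\C^\times$ acts by $c^{-1}$.
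Clifford's theorem says that
\begin{equation}\label{e:clifford}
\tau\longmapsto\sigma=\Hom_{A_L(v)}(\varrho,\tau),\qquad
(n,I)\cdot h=\tau(n)\,h\,I^{-1},
\end{equation}
is a bijection from the irreducible representations of $A_{\tL}(v)$ that contain
$\varrho$ to $\Irr\C[W,\kappa]$.

Since $W^\circ$ commutes with $A_L(v)$, the map $w\mapsto(w,1)$ embeds it as a
normal subgroup of $\widetilde W$. So $W^\circ$ is normal in $W$, the algebra
$\C[W^\circ]$ is canonically a subalgebra of $\C[W,\kappa]$, and $\kappa$ may be
inflated from $W/W^\circ=A_G(v)_\varrho/A_L(v)$. On this quotient, $\kappa$ is the
Clifford cocycle of $\varrho$ for the normal subgroup $A_L(v)$ of $A_G(v)$.

\begin{corollary}\label{c:param}
The simple perverse sheaves with cuspidal support $(L,v,\varrho)$ are in bijection
with $\Irr\C[W,\kappa]$, compatibly with isomorphisms of reductive groups.

Suppose $\IC(Gu,\rho)$ corresponds to $\sigma$. Let $\chi$ and $\varrho^\circ$ be
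any irreducible constituents of $\sigma|_{W^\circ}$ and
$\varrho|_{A_{L^\circ}(v)}$. Then the sheaf that the correspondence for $G^\circ$
attaches to $(L^\circ,v,\varrho^\circ)$ and $\chi$ is a summand of
$\IC(Gu,\rho)|_{G^\circ}$. In particular, $\chi$ determines the orbit $Gu$.
\end{corollary}

\begin{proof}
The bijection is Theorem~\ref{t:spr}(2) combined with \eqref{e:clifford}. By
Proposition~\ref{p:weyl},
$A_{\tL\cap G^\circ}(v)=A_{L^\circ}(v)\times W^\circ$. The restriction of $\tau$ to
$A_L(v)\times W^\circ$ contains $\varrho\boxtimes\sigma|_{W^\circ}$, so its
restriction to $A_{\tL\cap G^\circ}(v)$ contains $\varrho^\circ\boxtimes\chi$. Now
apply Theorem~\ref{t:spr}(3).
\end{proof}

\section{Bernstein blocks}
In this section we prove Theorem~\ref{t:B} by applying the previous sections to
centralizers of $L$-parameters. Because Corollary~\ref{c:param} is natural in the
group, there are no choices to reconcile as the parameter varies.

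\subsection{Enhanced $L$-parameters}\label{s:params}
We follow the definitions of \cite[\S4]{DS}. Let $\hG^+\to\hG$ be the isogeny dual
to the quotient by $Z$, and write $(-)^+$ for preimages under it. We identify tori
of $\hG^+$ with their images in $\hG$. An element of $\hG^+$ centralizes or
normalizes a torus exactly when its image does.

An \textsf{enhanced $L$-parameter} $(\phi,u,\rho)$ consists of an admissible
homomorphism $\phi\colon W_F\to\LG$, a unipotent element $u\in Z_{\hG}(\phi)$, and
an irreducible representation $\rho$ of $\pi_0(Z_{\hG}(\phi,u)^+)$. It is
\textsf{bounded} if $\phi(W_F)$ has relatively compact projection to $\hG$. The
group $H_\phi=Z_{\hG}(\phi)^+$ is reductive. Identifying $u$ with its logarithm,
we have $Z_{\hG}(\phi,u)^+=Z_{H_\phi}(u)$. So $(u,\rho)$ gives a simple perverse
sheaf on $\cN_{H_\phi}/H_\phi$.

A \textsf{Levi $L$-subgroup} is a subgroup $\cM\subseteq\LG$ that surjects onto
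$W_F$ and is the centralizer of a torus of $\hG$. Put $\cM^\circ=\cM\cap\hG$, and
let $S_\cM$ be the largest torus of $\hG$ centralized by $\cM$. Then
$\cM=Z_{\LG}(S_\cM)$. A \textsf{cuspidal datum for} $\LG$ is a quadruple
$(\cM,\psi,v,\varrho)$ where $(\psi,v,\varrho)$ is an enhanced parameter for $\cM$
such that $(\psi,v)$ is discrete and $(v,\varrho)$ is cuspidal for
$H_\psi\cap\cM^{\circ+}$. Discreteness has its usual meaning: the centralizer in
$\cM^\circ$ of the associated map $W_F\times\mathrm{SL}_2\to\cM$ has identity
component $S_\cM$. By (J), this says that $S_\cM$ is a maximal torus of
$Z_{\cM^\circ}(\psi,v)$.

\begin{lemma}\label{l:dict}
Fix $\phi$. The map $(L,v,\varrho)\mapsto(\cM,\phi,v,\varrho)$, where
$\cM=Z_{\LG}(S_L)$, is a bijection from cuspidal data for $H_\phi$ to cuspidal
data for $\LG$ with second entry $\phi$. Moreover,
\[
S_L=S_\cM,\qquad L=H_\phi\cap\cM^{\circ+},\qquad
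\tL=H_\phi\cap N_{\hG}(\cM)^+ .
\]
\end{lemma}

\begin{proof}
The group $\cM$ contains $\phi(W_F)$, so it is a Levi $L$-subgroup, and
$H_\phi\cap\cM^{\circ+}=Z_{H_\phi}(S_L)=L$. We have
$S_L\subseteq S_\cM\subseteq Z_L(v)$, and $S_L$ is a maximal torus of $Z_L(v)$ by
Lemma~\ref{l:stalk}. So $S_L=S_\cM$ and $(\phi,v)$ is discrete. The two groups in
the last equality are both the normalizer of this torus in $H_\phi$.

Conversely, given $(\cM,\phi,v,\varrho)$, let
$L=H_\phi\cap\cM^{\circ+}=Z_{H_\phi}(S_\cM)$. The torus $Z(L^\circ)^\circ$ contains
$S_\cM$ and centralizes $v$, so it equals $S_\cM$ by discreteness. Hence $L$ is a
quasi-Levi subgroup and $\cM=Z_{\LG}(S_L)$.
\end{proof}

The \textsf{unnormalized cuspidal support} of $(\phi,u,\rho)$ is the $\hG$-class
of the datum that Lemma~\ref{l:dict} attaches to the cuspidal support of
$(u,\rho)$ in $H_\phi$. This is the definition of \cite[\S4.6]{DS}. Their
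normalized support is an unramified twist of it, so it defines the same blocks.

\subsection{Twisted extended quotients}
Fix $\cM$. An \textsf{unramified twist} of $(\psi,v,\varrho)$ multiplies $\psi$ by
$z^{\mathrm{val}_F}$, for some $z\in Z(\cM^\circ)^{I_F,\circ}$, and leaves
$(v,\varrho)$ unchanged. The finite group $N_{\hG}(\cM)/\cM^\circ$ acts on the
$\cM^\circ$-classes of cuspidal enhanced parameters for $\cM$, and it permutes
their orbits under twisting. As in the introduction, $X$ is one such orbit and
$\Gamma$ is its stabilizer. Note that an element taking one point of $X$ into $X$
lies in~$\Gamma$.

\textsf{Twisted quotient data} consist of cocycles $\kappa_x$ on the stabilizers
$\Gamma_x$, with $\kappa_{\gamma x}$ cohomologous to $\gamma_*\kappa_x$, and
algebra isomorphisms
\[
\theta_{\gamma,x}\colon\C[\Gamma_x,\kappa_x]\longrightarrow
\C[\Gamma_{\gamma x},\kappa_{\gamma x}].
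\]
One requires that
$\theta_{\gamma',\gamma x}\theta_{\gamma,x}=\theta_{\gamma'\gamma,x}$, and that
$\theta_{\gamma,x}$ be inner when $\gamma x=x$. Then $(X\dq\Gamma)_\kappa$ is the
set of pairs $(x,\sigma)$ with $\sigma\in\Irr\C[\Gamma_x,\kappa_x]$, modulo the
action of $\Gamma$ through $\theta$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
Represent each $x\in X$ by a triple $(\psi_x,v_x,\varrho_x)$, and let
$(L_x,v_x,\varrho_x)$ be the corresponding cuspidal datum for $H_{\psi_x}$. We
define a groupoid on $X$. An arrow $x\to y$ is a pair $(n,I)$, where
$n\in N_{\hG}(\cM)^+$ conjugates $(\psi_x,v_x)$ to $(\psi_y,v_y)$ and $I$ is a
linear isomorphism satisfying
\[
I\varrho_x(s)I^{-1}=\varrho_y(nsn^{-1})\qquad\text{for all }s\in Z_{L_x}(v_x).
\]
We identify $(n,I)$ with $(ns,I\varrho_x(s))$ for all such $s$. Every arrow lies
over an element $\gamma\in\Gamma$ with $\gamma x=y$. For each such $\gamma$ there
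is an arrow over it, by the definition of the action, and it is unique up to a
scalar by Schur's lemma.

By Lemma~\ref{l:dict}, the centralizer of $(\psi_x,v_x)$ in $N_{\hG}(\cM)^+$ is
$Z_{\tL_x}(v_x)$. So the automorphism group of $x$ is the group $\widetilde W$ of
\S\ref{s:clifford}, and $\Gamma_x=W$. Let $\C[\Gamma_x,\kappa_x]$ be its twisted
group algebra, and let $\theta_{\gamma,x}$ be conjugation by an arrow over
$\gamma$. Scalars are central, so the choice of arrow does not matter. The axioms
for twisted quotient data follow at once. In the same way, other representatives
of the points of $X$ give canonically isomorphic data.

Apply Corollary~\ref{c:param} to all the groups $H_\phi$. The bijections are
compatible with the isomorphisms $H_\phi\to H_{{}^g\phi}$ for $g\in\hG^+$.
Together with Lemma~\ref{l:dict}, they identify the conjugacy classes of enhanced
parameters with the conjugacy classes of pairs
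\[
\bigl((\cM',\phi,v,\varrho),\sigma\bigr),
\]
where the first entry is a cuspidal datum for $\LG$ and $\sigma$ is a simple
module for its twisted group algebra. The first entry is the unnormalized cuspidal
support. A class belongs to $\Phi^X$ exactly when it contains a pair whose first
entry is $(\cM,\psi_x,v_x,\varrho_x)$ for some $x\in X$. Two such pairs
$(x,\sigma)$ and $(y,\sigma')$ are conjugate exactly when some arrow $x\to y$ takes
$\sigma$ to $\sigma'$. Hence $\Phi^X\simeq(X\dq\Gamma)_\kappa$, and (1) holds.

The bijection leaves the class of $\phi$ unchanged, which gives (2). For (3), the
point $x$ determines the class of $\phi$, and the remaining assertions are
\S\ref{s:clifford} and Corollary~\ref{c:param} for $H_\phi$.
\end{proof}

\end{document}
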